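\documentclass[prb, a4paper, preprint, fleqn, floatfix]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Ordering of gas uptake exponents in thin and thick SWNT networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact constraints on the uptake of gas by thin and thick single-walled carbon nanotube (SWNT) networks. The model combines diffusion and a surface barrier with any mixture of Henry, Langmuir, dissociative and Elovich sites, reversible or irreversible. We prove that at every instant the exponent $d$ of the uptake curve is a non-decreasing function of network thickness. For a uniform network we also prove that $d<1/2$ requires gas to have reached the substrate and, without a barrier, we obtain optimal upper and lower bounds on the uptake. None of these inequalities depends on the distribution of sites. The published O$_2$ exponents, 0.582 for a thin network and 0.451 for a thick one, are in the forbidden order. No model in this class can reproduce them if the networks differ only in thickness and the change in conductance is proportional to the uptake.
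\end{abstract}

\maketitle

\section{Introduction}

The conductance of carbon nanotubes \cite{iijima} is sensitive to adsorbed molecules \cite{collins}, and single-walled nanotube (SWNT) networks are widely studied as gas sensors \cite{kauffman}. Their response can last for hours. To shorten it one must know whether the slow step is transport through the network or adsorption on the tubes.

This question is often approached by fitting the fractional change in conductance to $\Delta G\propto t^{d}$. Zahab \emph{et al.} \cite{zahab} found $d=0.7$ followed by $d=0.35$ for water on a SWNT mat. Morgan and Baxendale \cite{morgan} measured the responses of a thin and a thick network to O$_2$ and N$_2$. They interpreted $d>1/2$ as super-diffusion, $d<1/2$ as sub-diffusion caused by trapping, and a later logarithmic regime as Elovich adsorption. They attributed the larger response of the thin network to its more semiconducting character, in line with the junction calculations of Mowbray \emph{et al.} \cite{mowbray}.

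Existing theories treat particular kinetics. Lee and Strano \cite{lee} and Liang \emph{et al.} \cite{liang} described nanotube sensors by reversible and irreversible Langmuir sites. Diffusion into a sensing film has been coupled to specific rate laws \cite{gardner,matsunaga}, and Sakaguchi \cite{sakaguchi} simulated diffusion with one Langmuir site on regular and fractal lattices. Many kinds of trap can be treated at once when all are linear \cite{crank,haggerty,bisquert}. Nonlinear but irreversible reactions can be treated through the time-integrated concentration \cite{delborghi,diaz}. Agreement with any one such model is weak evidence, since diffusion can imitate Elovich kinetics \cite{aharoni} and a surface barrier can imitate diffusion \cite{rochowski}. Disagreement is also inconclusive, since another distribution of sites might succeed.

This study gives a test that covers all distributions of sites at once, including sites that are both saturable and reversible. The main result is that a thicker network never has a smaller uptake exponent. To our knowledge this ordering has not been established before. Two further inequalities show what exponents below and above $1/2$ imply. The work is theoretical, and the only data used are published fits.

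\section{Model details}

The network occupies $0\le x\le L$, where $x$ is the depth below the exposed surface, and rests on an impermeable substrate. It is free of adsorbate until $t=0$, when the outside pressure is raised to a constant value. Let $c(x,t)$ be the mobile gas concentration relative to that outside.

There is an arbitrary finite number of site types, with abundances $N_i>0$ and coverages $\theta_i$. Each obeys
\begin{equation}
\theta_i=F_i(y_i),\qquad \partial_t y_i=c-h_i(y_i),\qquad y_i(x,0)=0, \label{site}
\end{equation}
where $F_i$ and $h_i$ are any smooth functions on $[0,\infty)$ with
\begin{equation}
F_i(0)=h_i(0)=0,\qquad F_i'>0,\quad F_i''\le0,\qquad h_i'\ge0,\quad h_i''\ge0. \label{class}
\end{equation}
A rate law $\partial_t\theta=c f(\theta)-g(\theta)$ takes this form under the substitution $y=\int_0^\theta\mathrm{d}\theta/f$, with $h=g/f$. Then $\mathrm{d}F/\mathrm{d}y=f$ and $\mathrm{d}h/\mathrm{d}y=g'-gf'/f$. Equation \ref{class} therefore holds when $f$ is non-increasing and log-concave and $g$ is non-decreasing and convex with $g(0)=0$. Table \ref{laws} gives examples. Mixing site types describes pre-existing heterogeneity, and the Elovich law describes heterogeneity induced by adsorption. Cooperative adsorption, in which coverage promotes further sticking, is excluded.

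\begin{table}
\begin{center}
\begin{tabular}{lcccc}
Site & $f(\theta)$ & $g(\theta)$ & $F(y)$ & $h(y)$\\
\hline\hline
Henry & $a$ & $b\theta$ & $ay$ & $by$\\
Langmuir & $a(1-\theta)$ & $b\theta$ & $1-e^{-ay}$ & $(b/a)(e^{ay}-1)$\\
Dissociative & $a(1-\theta)^2$ & $b\theta^2$ & $ay/(1+ay)$ & $aby^2$\\
Elovich & $ae^{-\beta\theta}$ & $b\theta e^{\beta'\theta}$ & $\beta^{-1}\ln(1+a\beta y)$ & $(b/a)Fe^{(\beta+\beta')F}$\\
\end{tabular}
\end{center}
\caption{Rate laws satisfying Equation \ref{class}, with $a,\beta>0$ and $b,\beta'\ge0$. Irreversible sites have $b=0$.}
\label{laws}
\end{table}

With the local loading $\Theta=\sum_iN_i\theta_i$, conservation of gas gives
\begin{equation}
(Dc_x)_x=\rho\,\Theta_t,\qquad c-rDc_x=1\ \text{ at }x=0,\qquad c_x=0\ \text{ at }x=L. \label{transport}
\end{equation}
Subscripts $x$, $t$ and $s$ denote derivatives. The constant $r\ge0$ is the resistance of a surface barrier, such as a surfactant layer. The diffusivity $D(x)$ and packing density $\rho(x)$ are arbitrary smooth positive functions. This allows the scale-dependent coefficients used in continuum descriptions of fractal media \cite{procaccia}. A network is \emph{uniform} if $D$ is constant and $\rho=1$. Two networks are of the \emph{same material} if they differ only in $L$.

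As usual, the gas held in the pores is neglected beside the adsorbed amount. It may instead be counted in $\Theta$ as a further Henry site with a very short residence time, since no result depends on the size of the rates.

The uptake, mean loading and uptake exponent are
\begin{equation}
Q(L,t)=\int_0^L\rho\,\Theta\dd x,\qquad \bar\Theta=\frac{Q}{\int_0^L\rho\dd x},\qquad d(L,t)=\frac{tQ_t}{Q}.
\end{equation}
Let $y_i^0(t)$ solve Equation \ref{site} with $c=1$. The loading without transport limitation is $m(t)=\sum_iN_iF_i(y_i^0)$, and its exponent is $d_0=tm'/m$. If $\Delta G$ is proportional to coverage, as assumed in Ref.~\onlinecite{morgan}, then $d$ is the measured exponent. The constant of proportionality may depend on thickness in any way.

For given $y_i\ge0$, Equation \ref{transport} is a linear boundary value problem, because $\Theta_t=\sum_iN_iF_i'(y_i)[c-h_i(y_i)]$. Its unique solution $c$ is strictly positive by the strong maximum principle \cite{protter}. After rescaling $x$ by $L$, the map from $(y,L)$ to $c$ is smooth from $C^k$ to $C^{k+2}$. Equation \ref{site} is thus a smooth ordinary differential equation in each space $C^k$. It has a unique local solution, smooth in $x$, $t$ and $L$. The $y_i$ remain non-negative since $\partial_ty_i=c>0$ wherever $y_i=0$. We show below that $c\le1$, so that $y_i\le t$. Successive $x$-derivatives are then bounded by Gronwall's inequality, and the solution exists for all time.

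Following Del Borghi \emph{et al.} \cite{delborghi}, we introduce the exposure $u=\int_0^tc\dd s$, which satisfies
\begin{equation}
(Du_x)_x=\rho\,\Theta,\qquad u-rDu_x=t\ \text{ at }x=0,\qquad u_x=0\ \text{ at }x=L. \label{exposure}
\end{equation}
In particular $Q=-Du_x$ at $x=0$. For reversible sites $\Theta$ depends on the whole history of $u$, through $y_i=u-\int_0^th_i(y_i)\dd s$. Let $\partial$ be any one of $\partial_x$, $\partial_t$ and $\partial_L$, the last taken at fixed $x$. Then $\partial y_i=\partial u-\int_0^th_i'(y_i)\,\partial y_i\dd s$. Solving this linear equation gives
\begin{equation}
\partial\Theta=\cL[\partial u]. \label{linear}
\end{equation}
The operator $\cL$ is the same in all three cases. It acts at fixed $x$ by
\begin{align}
\cL W(t)&=K(t,0)W(0)+\int_0^tK(t,s)W_s\dd s=K(t,t)W(t)-\int_0^tK_s(t,s)W(s)\dd s, \label{operator}\\
K(t,s)&=\sum_iK_i,\qquad K_i=N_iF_i'(y_i(t))\exp\Big(-\int_s^th_i'(y_i(\tau))\dd\tau\Big).
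\end{align}
Clearly $K>0$ and $K_s\ge0$, and $\cL W\ge0$ whenever $W$ is non-negative and non-decreasing in time. Moreover
\begin{equation*}
(\partial_t+\partial_s)\ln K_i=\frac{F_i''(y_i(t))}{F_i'(y_i(t))}\,\partial_ty_i(t)-h_i'(y_i(t))+h_i'(y_i(s)).
\end{equation*}
As long as every $y_i$ is non-decreasing in time, Equation \ref{class} therefore gives
\begin{equation}
K_t\le K_t+K_s\le0. \label{ageing}
\end{equation}
Physically, a dose of gas adds less to the loading, after a given delay, the later it is delivered.

Two comparison principles follow. In both, $\cD$ is any second-order operator in $x$ with smooth time-independent coefficients, a positive leading coefficient and no zeroth-order term. The \emph{boundary data} of a smooth function $W$ are, at each end, a fixed combination of $W$ and its outward derivative, with non-negative coefficients that are not both zero. The first principle is a standard maximum principle with memory.

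\begin{lemma}\label{max}
Let $A(x,t)>0$ and $J(x,t,s)\ge0$ be continuous. Suppose that, for $0\le t\le T$, $W$ has non-negative boundary data and $-\cD W+AW-\int_0^tJW\dd s\ge0$. Then $W\ge0$. This applies in particular when $-\cD W+\cL W\ge0$.
\end{lemma}

\begin{proof}
First let $J=0$. At a negative minimum in $x$ we have $W_x=0$, which at an end point is forced by the boundary data. Hence $W_{xx}\ge0$ and $-\cD W+AW<0$ there, a contradiction.

In general put $M(t)=\max(0,-\min_xW)$ and $C=\max J/\min A$. The first case applies to $W+C\int_0^tM\dd s$, so $M(t)\le C\int_0^tM\dd s$. Gronwall's inequality gives $M=0$. The last statement follows from the second form of Equation \ref{operator}.
\end{proof}

The second principle says that a lower bound on the relative growth rate passes from the boundary to the interior.

\begin{lemma}\label{growth}
Suppose that every $y_i$ is non-decreasing on $[0,T]$, and let $p\ge0$ be constant. If $\cD W=\cL W$, and both boundary data $B(t)$ satisfy $B\ge0$ and $B'\ge pB$ on $[0,T]$, then $W\ge0$ and $W_t\ge pW$ on $[0,L]\times[0,T]$.
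\end{lemma}

\begin{proof}
Lemma \ref{max} gives $W\ge0$. Differentiating the equation, with the first form of $\cL$, gives
\begin{equation*}
-\cD W_t+K(t,t)W_t-\int_0^t(-K_t)W_s\dd s=-K_t(t,0)W(0)\ge0.
\end{equation*}
By Equation \ref{ageing}, Lemma \ref{max} applies with $J=-K_t$, so $W_t\ge0$. Now put $V=W_t-pW$. Using the second form of $\cL$ for $\cL W_t$,
\begin{equation*}
-\cD V+\cL V=\cL W_t-\partial_t(\cL W)=-K_t(t,0)W(0)-\int_0^t(K_t+K_s)W_s\dd s\ge0.
\end{equation*}
The boundary data of $V$ are $B'-pB\ge0$, so $V\ge0$.
\end{proof}

The hypothesis on $y_i$ always holds. At $t=0$ we have $\partial_ty_i=c>0$. Suppose that some $\partial_ty_i$ first vanishes at time $T$. By Equations \ref{transport} and \ref{linear}, $\rho^{-1}(Dc_x)_x=\cL c$ with constant boundary data, so Lemma \ref{growth} with $p=0$ gives $c_t\ge0$ on $[0,T]$. Then $\partial_t^2y_i\ge-h_i'(y_i)\,\partial_ty_i$, which keeps $\partial_ty_i$ positive at $T$, a contradiction.

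Next, $W=1-c$ has zero boundary data and $-\rho^{-1}(DW_x)_x+\cL W=K(t,0)>0$. Hence
\begin{equation}
0<c\le1,\qquad c_t\ge0,\qquad \Theta_t>0,\qquad \Theta\le m(t). \label{basic}
\end{equation}
We shall also use the following observation, which is immediate both for $r>0$ and for $r=0$:
\begin{equation}
V\ge0\ \text{ on }[0,L]\ \text{ and }\ V=rDV_x\ \text{ at }x=0\quad\Longrightarrow\quad V_x(0)\ge0. \label{surface}
\end{equation}
Applied to $V=c_t$ it gives $Q_{tt}\le0$. The uptake is thus increasing and concave with $Q(L,0)=0$, and so $0<d\le1$.

\section{Results}

Concavity is essentially all that the model requires of a single record. Any smooth concave curve through the origin with positive slope can be taken as $F$ for one irreversible site, and it is then the response of a vanishingly thin network. A concave sequence of power laws and logarithms therefore gives no evidence of anomalous transport. A comparison of two thicknesses is much more restrictive.

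\begin{theorem}\label{order}
For all sites satisfying Equation \ref{class}, all profiles $D$ and $\rho$, all $r\ge0$, and all $L,t>0$,
\begin{equation}
\frac{\partial^2\ln Q}{\partial L\,\partial t}\ge0. \label{mixed}
\end{equation}
Hence, for networks of the same material with $L_1<L_2$, the ratio $Q(L_2,t)/Q(L_1,t)$ never decreases with time, and
\begin{equation}
d_0(t)\le d(L_1,t)\le d(L_2,t)\le1. \label{ordering}
\end{equation}
The mean loading $\bar\Theta$ is non-increasing in $L$.
\end{theorem}

\begin{proof}
Fix $L$ and $T>0$, and let $p=Q_t/Q$ evaluated at $T$. Since $Q$ is increasing and concave,
\begin{equation}
Q_t\ge pQ\qquad\text{on }[0,T]. \label{start}
\end{equation}
We carry this inequality from the surface to the substrate and back.

Let $j=-Du_x=\int_x^L\rho\,\Theta\dd x'$ be the amount of gas that has passed depth $x$. Then $j_x=-\rho\Theta$, and Equation \ref{linear} gives $\Theta_x=-\cL j/D$. Therefore
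\begin{equation*}
D\,(j_x/\rho)_x=\cL j,\qquad j(0,t)=Q,\qquad j(L,t)=0.
\end{equation*}
By Equation \ref{start} and Lemma \ref{growth}, $j\ge0$ and $j_t-pj\ge0$. The function $j_t-pj$ vanishes at $x=L$, so its $x$-derivative there is not positive. Since $j_x=-\rho\Theta$, this says that
\begin{equation}
\Theta_t(L,t)\ge p\,\Theta(L,t)\qquad\text{on }[0,T]. \label{back}
\end{equation}

Now let $w=-\partial_Lu$ be the loss of exposure caused by thickening the network. Differentiating Equation \ref{exposure} with respect to $L$ gives
\begin{equation*}
\rho^{-1}(Dw_x)_x=\cL w,\qquad w-rDw_x=0\ \text{ at }x=0,\qquad Dw_x=\rho\,\Theta\ \text{ at }x=L.
\end{equation*}
The last condition holds because $u_x=0$ at $x=L$ for every $L$, so that $\partial_Lu_x=-u_{xx}=-\rho\Theta/D$ there. By Equation \ref{back} and Lemma \ref{growth}, $w\ge0$ and $V=w_t-pw\ge0$. Equation \ref{surface} gives $V_x(0,T)\ge0$. Since $\partial_LQ=Dw_x$ at $x=0$, we obtain
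\begin{equation*}
\partial_t\partial_LQ\ge\frac{Q_t}{Q}\,\partial_LQ\qquad\text{at }t=T,
\end{equation*}
which is Equation \ref{mixed}.

Integration over $L$ gives the monotonic ratio and the middle inequality of Equation \ref{ordering}. As $L\to0$, the bound $0<\Theta_t\le\sum_iN_iF_i'(0)$ and Equation \ref{transport} give $c\to1$ uniformly. Thus $d\to d_0$, which proves the first inequality.

Finally, $j$ and $w$ are non-negative and non-decreasing in time, so $\cL j\ge0$ and $\cL w\ge0$. Hence $\Theta_x\le0$ and
\begin{equation}
\partial_LQ=\rho(L)\Theta(L,t)-\int_0^L\rho\,\cL w\dd x\le\rho(L)\Theta(L,t)\le\rho(L)\bar\Theta. \label{marginal}
\end{equation}
This implies $\partial_L\bar\Theta\le0$.
\end{proof}

The ordering cannot be strengthened: every pair $0<d_{\rm thin}<d_{\rm thick}<1$ occurs at any chosen time $T$. To see this, take a uniform network with $r=0$ and one irreversible site with $N=1$. Choose $F(y)=y$ for $y\le T-\delta$ and $F'(T)\le\delta$. As $\delta\to0$, $d_0(T)\to0$. At fixed $L$, however, $u(x,T)$ tends to the solution for $F(y)=y$, which is below $T$ at every $x>0$. Thus $F'(u)\to1$ boundedly, and $Q$ and $Q_t$ tend to their values for $F(y)=y$, for which $Q\propto t$. Hence $d(L,T)\to1$. By continuity in $L$, all intermediate exponents are attained.

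The second result concerns exponents below $1/2$.

\begin{theorem}\label{half}
For a uniform network with any $r\ge0$,
\begin{equation}
2d+\frac{\partial\ln Q}{\partial\ln L}\ge1,\qquad\text{and hence}\qquad \Theta(L,t)\ge(1-2d)\,\bar\Theta. \label{halfeq}
\end{equation}
\end{theorem}

\begin{proof}
Put $S=2(tc-u)+xu_x+L\,\partial_Lu$ and $Z=2tQ_t-Q+L\,\partial_LQ$. Equations \ref{exposure} and \ref{linear} give
\begin{align*}
DS_{xx}&=2t\Theta_t+x\Theta_x+L\,\partial_L\Theta,\\
\cL S&=2\cL[tc-u]+x\Theta_x+L\,\partial_L\Theta.
\end{align*}
Since $c$ is positive and non-decreasing,
\begin{equation*}
\cL[tc-u]=\int_0^tK(t,s)\,s\,c_s\dd s\le t\,\cL c=t\Theta_t.
\end{equation*}
Also $\cL Q\ge0$, so $W=rQ-S$ satisfies $-DW_{xx}+\cL W\ge0$.

At $x=L$ we have $S_x=L(u_{xx}+\partial_Lu_x)=0$. At $x=0$, the relations $-Du_x=Q$ and $u=t-rQ$ give $-DS_x=Z$ and $S=rQ-rZ$. Thus $DW_x=Z$ and $W=rZ$ there, and both boundary data of $W$ vanish. Lemma \ref{max} and Equation \ref{surface} give $Z\ge0$, which is the first inequality. The second follows from Equation \ref{marginal}.
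\end{proof}

Fick's second law without a barrier, for which $Q/L$ depends only on $t/L^2$, gives equality in the first relation. The second shows that no distribution of traps can bring $d$ below $1/2$ in a uniform network while the loading at the substrate is negligible. Uniformity is needed here, since fractal pore geometry can give smaller exponents \cite{sakaguchi}.

The third result bounds the uptake itself and accounts for exponents above $1/2$.

\begin{theorem}\label{bounds}
For a uniform network with $r=0$, let $\phi=L\sqrt{m(t)/(Dt)}$. At all times $t>0$,
\begin{equation}
\frac{\tanh\phi}{\phi}\le\frac{Q}{L\,m(t)}\le\min\Big(1,\frac{\sqrt2}{\phi}\Big). \label{sandwich}
\end{equation}
Both bounds are optimal for every $\phi$.
\end{theorem}

The two sides are the classical steady-state effectiveness factors of first-order and zero-order reactions \cite{thiele,bischoff}. The theorem shows that, with this time-dependent modulus, they enclose every transient in the class. They differ by at most a factor $\sqrt2\coth\sqrt2<1.6$.

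\begin{proof}
Since $\Theta\le m$, we have $Q\le Lm$ and
\begin{equation}
Q^2=2\int_0^Lj\,\Theta\dd x\le2Dm\,[t-u(L,t)]\le2Dmt. \label{first}
\end{equation}
This is the upper bound.

For the lower bound fix $x$ and $t$, and put $\lambda=u(x,t)/t\le1$. The exposure is convex in time, so $u(x,s)\le\lambda s$ for $s\le t$. For a given site compare $z=u-y$ with $z^0=\lambda(s-y^0)$. Both vanish at $s=0$. Whenever $z>z^0$ we have $y<\lambda y^0$, and then
\begin{equation*}
z_s=h(y)\le h(\lambda y^0)\le\lambda h(y^0)=z^0_s
\end{equation*}
by convexity of $h$. Hence $z\le z^0$ throughout, which at $s=t$ gives $y\ge\lambda y^0$. Concavity of $F$ now yields $\Theta\ge\lambda m=mu/t$.

It follows that $v=t-u$ satisfies $-Dv_{xx}+(m/t)v\ge m$, with $v(0)=0$ and $v_x(L)=0$. The corresponding equality is solved by
\begin{equation*}
v^0=t\Big[1-\frac{\cosh(\phi(1-x/L))}{\cosh\phi}\Big].
\end{equation*}
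The case $J=0$ of Lemma \ref{max} gives $v\ge v^0$. Hence $Q=Dv_x(0)\ge Dv^0_x(0)=Lm\tanh\phi/\phi$.

An irreversible Henry site attains the lower bound. For one irreversible Langmuir site with $a\to\infty$, we have $m\to N$, and the identity in Equation \ref{first} gives $Q^2=2DN[t-u(L,t)]+O(1/a)$. Take any subsequence along which $u(L,t)$ converges. If the limit is zero then $Q^2\to2DNt$. Otherwise $\Theta\to N$ uniformly and $Q\to LN$. In either case the upper bound is approached.
\end{proof}

In a very thick network, $\phi\to\infty$, Equation \ref{sandwich} becomes $\sqrt{Dtm}\le Q\le\sqrt{2Dtm}$. If the sites fill as $m\propto t^\alpha$, the uptake follows $t^{(1+\alpha)/2}$ to within a factor $\sqrt2$. Slowly filling traps thus raise the exponent above $1/2$.

Trap-induced sub-diffusion is a special case. For Henry sites the Laplace transforms, with variable $\sigma$, obey $\hat\Theta=\psi\hat u$, where $\psi=\sum_iN_ia_i\sigma/(\sigma+b_i)$. A broad distribution of release rates gives $\psi\propto\sigma^\gamma$ with $0<\gamma<1$, which is fractional diffusion with $\langle x^2\rangle\propto t^\gamma$. A thick network then has $\hat Q=\sigma^{-2}\sqrt{D\psi}$, a form familiar from linear impedance theory \cite{bisquert}. Its exponent is $d=1-\gamma/2$, and not the value $\gamma/2$ used in Ref.~\onlinecite{morgan}. The front does advance as $t^{\gamma/2}$, but at fixed outside pressure the loading behind it grows as $t^{1-\gamma}$. Theorem \ref{bounds} extends this behaviour to saturable sites.

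Table \ref{data} applies Theorem \ref{order} to the fits of Morgan and Baxendale, in each interval where they report a power law for both networks. The N$_2$ exponents are consistent with the ordering. The O$_2$ exponents violate it, decisively so between 433~s and 4900~s.

\begin{table}
\begin{center}
\begin{tabular}{lcccc}
Gas & Range of $t$ (s) & $d_{\rm thin}$ & $d_{\rm thick}$ & $d_{\rm thick}-d_{\rm thin}$\\
\hline\hline
N$_2$ & $0<t<259$ & $0.80\pm0.04$ & $0.85\pm0.02$ & $+0.05\pm0.05$\\
O$_2$ & $0<t<174$ & $0.66\pm0.02$ & $0.58\pm0.02$ & $-0.08\pm0.03$\\
O$_2$ & $174<t<433$ & $0.582\pm0.001$ & $0.58\pm0.02$ & $0.00\pm0.02$\\
O$_2$ & $433<t<4900$ & $0.582\pm0.001$ & $0.451\pm0.001$ & $-0.131\pm0.002$\\
\end{tabular}
\end{center}
\caption{Conductance exponents from Table I of Ref.~\onlinecite{morgan}, with approximate errors for their difference. For one material with $\Delta G\propto Q$, Theorem \ref{order} requires the last column to be non-negative.}
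\label{data}
\end{table}

Over that interval the fitted ratio $\Delta G_{\rm thick}/\Delta G_{\rm thin}$ changes by the factor
\begin{equation}
(4900/433)^{-0.131}=e^{-0.318}=0.73,
\end{equation}
whereas Theorem \ref{order} forbids any decrease. This comparison needs neither the thicknesses nor the sensitivities of the networks. It rests on the published fits, not the raw records, but it tolerates sizeable residuals. If $\ln\Delta G$ departs from each fitted line by at most $\epsilon$ at the ends of the interval, the logarithm of the ratio falls by at least $0.318-4\epsilon$. Departures of about 8\% would be needed to remove the violation.

Either the two networks are not described by one material of the present class, or their conductance is not proportional to their uptake. The second possibility can be quantified. Let $\nu=\mathrm{d}\ln\Delta G/\mathrm{d}\ln Q$ along each record, so that the measured exponent is $\nu d$. For networks of the same material, Equation \ref{ordering} and the fits give
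\begin{equation}
\frac{\nu_{\rm thin}}{\nu_{\rm thick}}\ge\frac{0.582}{0.451}=1.29,\qquad 433\ \mathrm{s}<t<4900\ \mathrm{s}, \label{readout}
\end{equation}
whatever the mechanism of transduction. A larger but constant sensitivity of the thin network is not enough.

This bears on the proposal that the thin network responds more strongly because it is more semiconducting \cite{morgan,mowbray}. A larger transient response does not establish such a difference, since by Theorem \ref{order} transport alone favours the loading of the thinner network. The order of the exponents does exclude transport alone, within the class considered. It does not identify the cause: nonlinear junction conductance, unequal charge transfer at different sites and different site populations all remain possible.

For uniform networks with $\Delta G\propto Q$, Theorem \ref{half} also changes the reading of the small exponents. The thick-network values $0.451$ (O$_2$) and $0.420$ (N$_2$) imply loadings at the substrate of at least 9.8\% and 16\% of the mean. The value $0.35$ of Zahab \emph{et al.} implies at least 30\%. None of them can describe a trap-delayed front advancing into empty material.

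The Elovich regime offers a further test. If $\Delta G=\xi\log(t/t_0)$, then $d=1/\ln(t/t_0)$, independent of $\xi$. When both networks are in this regime, Theorem \ref{order} requires $t_0$ to be at least as large for the thick network as for the thin one. These constants are not tabulated in Ref.~\onlinecite{morgan}.

\section{Conclusion}

We have proved that the gas uptake exponent of a network cannot decrease with its thickness. The result holds at all times, for any mixture of the standard non-cooperative adsorption laws, any depth profile of diffusivity and packing, and any surface resistance. In uniform networks, trapping raises the thick-network exponent above $1/2$, and a value below $1/2$ means that gas has reached the substrate. The ordering can be tested with two records and no adjustable parameters. The published N$_2$ exponents for thin and thick SWNT networks pass this test and the O$_2$ exponents fail it. Within the model, the O$_2$ data require either different material properties in the two networks or a conductance whose logarithmic sensitivity to uptake is at least 29\% greater in the thin one.

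\begin{thebibliography}{99}
\bibitem{iijima} S. Iijima, Nature \textbf{354}, 56 (1991).
\bibitem{collins} P. G. Collins, K. Bradley, M. Ishigami and A. Zettl, Science \textbf{287}, 1801 (2000).
\bibitem{kauffman} D. R. Kauffman and A. Star, Angew. Chem. Int. Ed. \textbf{47}, 6550 (2008).
\bibitem{zahab} A. Zahab, L. Spina, P. Poncharal and C. Marli\`ere, Phys. Rev. B \textbf{62}, 10000 (2000). Exponents as quoted by Morgan and Baxendale.
\bibitem{morgan} C. Morgan and M. Baxendale, \emph{Diffusion of O$_2$ and N$_2$ through thin and thick SWNT networks}, arXiv:0905.1821 (2009).
\bibitem{mowbray} D. J. Mowbray, C. Morgan and K. S. Thygesen, Phys. Rev. B \textbf{79}, 195431 (2009).
\bibitem{lee} C. Y. Lee and M. S. Strano, Langmuir \textbf{21}, 5192 (2005).
\bibitem{liang} S.-Z. Liang, G. Chen, A. R. Harutyunyan, M. W. Cole and J. O. Sofo, Appl. Phys. Lett. \textbf{103}, 233108 (2013).
\bibitem{gardner} J. W. Gardner, Sens. Actuators B \textbf{1}, 166 (1990).
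\bibitem{matsunaga} N. Matsunaga, G. Sakai, K. Shimanoe and N. Yamazoe, Sens. Actuators B \textbf{83}, 216 (2002).
\bibitem{sakaguchi} H. Sakaguchi, \emph{Dynamic scaling of an adsorption-diffusion process on fractals}, arXiv:cond-mat/0508066 (2005).
\bibitem{crank} J. Crank, \emph{The Mathematics of Diffusion}, 2nd ed. (Clarendon Press, Oxford, 1975).
\bibitem{haggerty} R. Haggerty and S. M. Gorelick, Water Resour. Res. \textbf{31}, 2383 (1995).
\bibitem{bisquert} J. Bisquert and A. Compte, J. Electroanal. Chem. \textbf{499}, 112 (2001).
\bibitem{delborghi} M. Del Borghi, J. C. Dunn and K. B. Bischoff, Chem. Eng. Sci. \textbf{31}, 1065 (1976).
\bibitem{diaz} J. I. Diaz and I. Stakgold, SIAM J. Math. Anal. \textbf{26}, 305 (1995).
\bibitem{aharoni} C. Aharoni and Y. Suzin, J. Chem. Soc., Faraday Trans. 1 \textbf{78}, 2313 (1982).
\bibitem{rochowski} P. Rochowski, \emph{On the equivocal nature of the mass absorption curves}, arXiv:2303.17681 (2023).
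\bibitem{procaccia} B. O'Shaughnessy and I. Procaccia, Phys. Rev. Lett. \textbf{54}, 455 (1985).
\bibitem{protter} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations} (Prentice-Hall, Englewood Cliffs, 1967), Chap.~1.
\bibitem{thiele} E. W. Thiele, Ind. Eng. Chem. \textbf{31}, 916 (1939).
\bibitem{bischoff} K. B. Bischoff, AIChE J. \textbf{11}, 351 (1965).
\end{thebibliography}

\end{document}
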